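\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\idd}{\mathfrak{d}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\ids}{\mathfrak{s}}
\newcommand{\idz}{\mathfrak{z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
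\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Isolated singularities on generic fibers]
{Isolated singularities on generic fibers of Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider regular projective varieties with nef anticanonical divisor over imperfect fields. We show that the isolated singularities they acquire over the algebraic closure are canonical, once the characteristic exceeds a bound depending only on the dimension. This extends to all dimensions the fact that quasielliptic fibrations exist only in small characteristics. The proof involves contact loci, limits in characteristic zero, and an iteration of the Frobenius trace. For weighted homogeneous singularities we obtain an explicit bound, and we show that the general bound grows at least doubly exponentially.
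\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the higher-dimensional analogues of quasielliptic fibrations. We want to know how bad the singularities of their fibers can be, and in which characteristics the bad ones occur.

Let $f:S\to B$ be a dominant morphism between smooth varieties in characteristic $p>0$. Its generic fiber $Y$ is a regular scheme over the function field $E$ of $B$. The geometric generic fiber $X=Y\otimes_E\bar{E}$ may nevertheless be singular. Following Schr\"oer \cite{Schroeer}, we say that a scheme \emph{descends to a regular scheme} if it arises from a regular scheme by an extension of the ground field. Hirokado \cite{Hirokado} and Schr\"oer \cite{Schroeer} determined the rational double points with this property, and showed that no simple elliptic singularity has it. Our first main result is a counterpart of the latter fact in arbitrary dimension:

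\begin{maintheorem}
For each $n$ there is a number $p_0(n)$ with the following property. If an $n$-dimensional log canonical variety over an algebraically closed field of characteristic $p>p_0(n)$ descends to a regular scheme, then it has canonical singularities.
\end{maintheorem}

Singularities that are not log canonical, however, descend to regular schemes in every characteristic. The cusp $z^p+x^2=0$, with $p$ odd, is an example. What confines quasielliptic fibrations to $p\leq 3$ is a global condition, namely the triviality of the canonical class (Tate \cite{Tate}, Bombieri and Mumford \cite{BM}). The fibrations that arise in classification theory, such as Mori fiber spaces and Iitaka fibrations of minimal models, have $-K_Y$ nef. One expects that the singularities of $X$ are then mild if $p$ is large compared to the dimension; see the introduction of \cite{WZ}, and \cite{PST}, Question 5.27.

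Let us recall what is known. Patakfalvi and Waldron \cite{PW} and Ji and Waldron \cite{JW} generalized Tate's genus change formula, which concerns singularities in codimension at most one. Bernasconi and Tanaka \cite{BT} showed that regular del Pezzo surfaces are smooth for $p\geq 11$. Wang and Zhang \cite{WZ} recently proved that regular surfaces with $-K_Y$ nef and $H^0(Y,\O_Y)=E$ are geometrically integral for $p\geq 7$. A basic difficulty is that varieties with trivial canonical class do not form a bounded family, already in dimension two. So one cannot simply spread out from characteristic zero. The second main result, which is the heart of the paper, settles the case of isolated singularities in all dimensions:

\begin{maintheorem}
For each $n\geq 2$ there is a number $p_1(n)$ with the following property. Let $Y$ be a regular projective variety of dimension $n$ over a field $E$ of characteristic $p>p_1(n)$, with $-K_Y$ nef. Then every isolated singularity of $Y\otimes_E\bar{E}$ is canonical.
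\end{maintheorem}

There is no assumption on the degree of a polarization, on the $p$-degree of $E$, or on Frobenius splittings. We actually prove that the noncanonical locus has no isolated points. Our method does not exclude a noncanonical locus all of whose components have positive dimension, and it gives no value for $p_0(n)$ or $p_1(n)$.

It does give an explicit result for the basic examples $z^{p^s}+g(x_1,\ldots,x_n)$ of \cite{Schroeer}, provided that $g$ is weighted homogeneous. Here is the extreme case. Let $s_1=2$, $s_2=3$, $s_3=7$, $s_4=43,\ldots$ be Sylvester's sequence, and put $d_n=s_1\cdots s_n$.

\begin{maintheorem}
Suppose $p>d_n$. The singularity $z^p+x_1^{s_1}+\ldots+x_n^{s_n}=0$, which is not log canonical, appears on $Y\otimes_E\bar{E}$ for some regular projective $Y$ with $-K_Y$ nef if and only if $p<2d_n$. In this case one can take $K_Y$ trivial.
\end{maintheorem}

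For $n=1,2,3$ the largest such primes are $3$, $11$ and $83$.

The idea behind the second theorem is as follows. Functions on the base of the fibration are global, so they can be inserted into the Frobenius trace on the total space at no cost in positivity. At a sufficiently bad singularity, the resulting operator raises the order of vanishing of sections. If $-K_Y$ is nef, it takes sections of an ample sheaf to sections of the same sheaf. We isolate a piece of local data, called a \emph{collar}, which guarantees that this process never stops. That is absurd, so no collar exists. On the other hand, inseparability forces the noncanonical locus to have length at least $p$. It therefore looks like a curve as $p\to\infty$, and from this curve we build a collar.

Several ingredients come from elsewhere. The divisibility of lengths by $p$ is Schr\"oer's observation (\cite{Schroeer}, Section 3). Limits of ideals are due to de Fernex and Musta\c{t}\u{a} \cite{dFM} and Koll\'ar \cite{Kollar}. Proposition \ref{lc limit} is a version of the $\idm$-adic semicontinuity theorem of \cite{Kollar} and \cite{dFEM}. We prove it by letting two points of a curve collide, a device familiar from the factorization spaces of Beilinson and Drinfeld. Producing sections from the Frobenius trace and asymptotic vanishing is a known technique, see for example \cite{Schwede}. Our iteration is in the spirit of Siu's proof of the invariance of plurigenera.

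The paper is organized as follows. Section \ref{contact} recalls discrepancies and proves a subadditivity property of contact loci. In Section \ref{limits} we compare sequences of ideals with their limits in characteristic zero. Section \ref{inseparability} brings in inseparability and contains the first theorem. In Section \ref{trace} we show that a nef anticanonical divisor rules out collars. In Section \ref{existence} we construct collars, which gives the second theorem. Section \ref{homogeneous} treats weighted homogeneous singularities.

\section{Discrepancies and contact loci}
\label{contact}

Let $F$ be an algebraically closed field, and $R=F[[x_1,\ldots,x_N]]$, with maximal ideal $\idm$. For a prime divisor over a normal Gorenstein scheme we write $v$ for its valuation and $A(v)$ for its log discrepancy, which is an integer. The scheme is \emph{log canonical} if $A(v)\geq 0$ for all $v$, and \emph{canonical} if $A(v)\geq 1$ for all $v$. Given ideals $\ida_1,\ldots,\ida_r\subset\idm$ and rational numbers $c_j\geq 0$, put
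$$
\mld(R,\textstyle\prod\ida_j^{c_j})=\inf\big(A(v)-\sum c_jv(\ida_j)\big),
$$
where $v$ runs over the divisors centered at the closed point. We call the pair log canonical if this number is nonnegative. In characteristic zero, log resolutions over $R$ exist \cite{Temkin}, and the inequality $A(v)\geq\sum c_jv(\ida_j)$ then holds for divisors with arbitrary center.

Put $\ida_0=\idm$. For a vector $m=(m_0,\ldots,m_r)$ of nonnegative integers with $m_0\geq 1$, let $\varphi(m)$ be the codimension, in the arc space of $\mathbb{A}^N$, of the \emph{contact locus} of all arcs along which each $\ida_j$ has order at least $m_j$. We use two known facts, both valid in any characteristic.

The first is the correspondence between contact loci and divisors (\cite{ELM}, \cite{Zhu}, and \cite{IR}, Section 3). For each $v$ centered at the closed point, we have $\varphi(v(\ida_0),\ldots,v(\ida_r))\leq A(v)$. Conversely, for each $m$ there is such a $v$ and an integer $k\geq 1$ with $kv(\ida_j)\geq m_j$ and $kA(v)=\varphi(m)$. The same holds on a smooth variety, with a proper closed subset in place of the closed point. It follows that $(R,\prod_{j\geq 0}\ida_j^{c_j})$ is log canonical if and only if $\varphi(m)\geq\sum c_jm_j$ for all $m$. For a single ideal $\ida$ and integers $e\geq 1$, $d\geq 0$, it also follows that
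\begin{equation}
\label{mld jets}
\mld(R,\ida^e)\leq d\quad\Longleftrightarrow\quad \varphi(1,m)\leq em+d\ \text{ for some } m\geq 1.
\end{equation}

The second is inversion of adjunction (\cite{IR}, Section 3). Let $X$ be a normal variety that is locally of complete intersection, and $x\in X$ a closed point. Write $\O_{X,x}^\wedge=R/\ida$, with $\ida$ of height $e$. Let $\idz\subset R$ be the ideal of a proper closed subscheme of $X$. Then
\begin{equation}
\label{inversion}
\mld_x(X,\idz^c)=\mld(R,\ida^e\idz^c)\qquad\text{for all } c\geq 0.
\end{equation}

We also need an elementary remark. If a divisor has negative log discrepancy for some pair, then the minimal log discrepancy is negative at a general closed point of its center. To see this, take a general point of the divisor, and use a monomial valuation there that gives large weight to the equation of the divisor.

The following lemma will take the place of the connectedness theorem used in characteristic zero.

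\begin{lemma}
\label{subadditive}
We have $\varphi(m+m')\leq\varphi(m)+\varphi(m')$.
\end{lemma}

\begin{proof}
Choose $k$ larger than all entries of $m$ and $m'$. Truncating at order $2k$, we may assume that the $\ida_j$ are generated by polynomials. Let $P$ be the affine space of $N$-tuples $\gamma$ of polynomials in $u$ of degree $<2k$. Let $\Omega\subset\mathbb{A}^1\times P$ be the closed set of all $(s,\gamma)$ such that
$$
g(\gamma)\equiv 0 \bmod u^{m_j}(u-s)^{m'_j}
$$
for all $j$ and all generators $g$ of $\ida_j$. The fiber $\Omega_0\subset P$ has codimension $\varphi(m+m')$.

For $s\neq 0$, the Chinese Remainder Theorem identifies $\Omega_s$ with the product of the contact loci for $m$ and $m'$, both taken modulo $u^k$. These loci are stable under $\gamma(u)\mapsto\gamma(\lambda u)$. Since $m_0,m_0'\geq 1$, each of their irreducible components contains $\gamma=0$. So $\Omega_s$ has codimension $\varphi(m)+\varphi(m')$ at $\gamma=0$. Now apply upper semicontinuity of fiber dimension along the section $\gamma=0$.
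\end{proof}

\section{Limits in characteristic zero}
\label{limits}

Suppose first that $F$ has characteristic $p>0$, and let $q$ be a power of $p$. After the choice of a volume form, the iterated Cartier operator becomes an additive map $\Tr_q:R\to R$ with $\Tr_q(g^qh)=g\Tr_q(h)$. The Cartier operator preserves forms with logarithmic poles along a divisor, so
\begin{equation}
\label{trace estimate}
v(\Tr_q(h))+A(v)\geq\frac{v(h)+A(v)}{q}.
\end{equation}
For nonzero ideals $\ida,\ids$ and $c>0$, the \emph{test ideal} is
$$
\tau(\ida^c\ids)=\Tr_q(\ida^{\lceil cq\rceil}\ids^q)\qquad\text{for } q\gg 0,
$$
see \cite{BMS}. The same definition applies on smooth varieties, and it commutes with localization and completion. We have $\idd\cdot\tau(\ida^c\ids)\subset\tau(\ida^c\ids\idd)$ for each nonzero ideal $\idd$.

Now let $F_i$ be a sequence of algebraically closed fields whose characteristics $p_i$ tend to infinity. Fix a nonprincipal ultrafilter; the words \emph{almost all} refer to it. The ultraproduct $K$ of the $F_i$ is algebraically closed of characteristic zero. Put
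$$
R_i=F_i[[x_1,\ldots,x_N]]\quad\text{and}\quad R=K[[x_1,\ldots,x_N]].
$$
A sequence of power series $f_i\in R_i$ has a \emph{limit} $f\in R$, formed coefficient by coefficient. A sequence of ideals $\ida_i$, each given with $e$ generators, thus has a limit $\ida\subset R$. For fixed $m$, the number $\varphi(m)$ is a constructible function of finitely many coefficients. So it agrees with the corresponding number $\varphi_i(m)$ for almost all $i$.

In the other direction, an ideal $\ids\subset R$ containing a power of $\idm$ is described by finitely many coefficients. It yields ideals $\ids_i\subset R_i$, well defined for almost all $i$. For example, $(\ida+\idm^k)_i=\ida_i+\idm^k$. Finitely many such ideals, together with their normalized blow-ups and a log resolution, are defined over a finitely generated subring $\Lambda\subset K$. The inclusion comes from homomorphisms $\Lambda\to F_i$, and almost all of these points lie in any given dense open subset of $\Spec(\Lambda)$. Hence the following are the same over $K$ and over almost all $F_i$: inclusions among the ideals, the exceptional divisors and their numerical data, and the dimensions and incidences of finitely many closed subsets of the blow-ups. We refer to this as \emph{spreading out}.

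Write $\mathcal{J}$ for multiplier ideals. If $\idq$ and $\ids$ contain a power of $\idm$, and $c$ is rational, then
\begin{equation}
\label{HY}
\mathcal{J}(\idq^c\ids)_i=\tau(\idq_i^c\ids_i)\qquad\text{for almost all } i.
\end{equation}
Hara and Yoshida prove this equality at the closed points of a dense open subset of $\Spec(\Lambda)$ (\cite{HY}, Theorem 6.8). It follows at all geometric points of positive characteristic of that subset. Indeed, the inclusion $\tau\subset\mathcal{J}$ always holds by (\ref{trace estimate}), and for fixed $q$ the colength of $\Tr_q(\idq^{\lceil cq\rceil}\ids^q)$ is upper semicontinuous on $\Spec(\Lambda/p\Lambda)$.

\begin{lemma}
\label{approximation}
Let $\ida\neq 0$ be the limit of the $\ida_i$, and let $c>0$ be rational. Suppose that $\ids,\idd\subset R$ contain a power of $\idm$, and that $\idd\subset\mathcal{J}(\ida^c\ids)+\idm^k$. Then $\idd_i\subset\tau(\ida_i^c\ids_i)+\idm^k$ for almost all $i$.
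\end{lemma}

\begin{proof}
Choose a rational $\epsilon>0$ with $\mathcal{J}(\ida^{c+\epsilon}\ids)=\mathcal{J}(\ida^c\ids)$. Put $\idq=\ida+\idm^r$, where $r\epsilon\geq k+N$. By (\ref{HY}), we have $\idd_i\subset\tau(\idq_i^{c+\epsilon}\ids_i)+\idm^k$ for almost all $i$. Furthermore
$$
\idq_i^{\lceil(c+\epsilon)q\rceil}\subset\ida_i^{\lceil cq\rceil}+\idm^{(k+N)q},
$$
and $\Tr_q$ maps the second summand into $\idm^k$, by (\ref{trace estimate}).
\end{proof}

\begin{proposition}
\label{lc limit}
Let $\ida_1,\ldots,\ida_r$ be the limits of sequences of proper ideals $\ida_{1,i},\ldots,\ida_{r,i}$, and let $c_j>0$ be rational. Then $(R,\prod\ida_j^{c_j})$ is log canonical if and only if $(R_i,\prod\ida_{j,i}^{c_j})$ is log canonical for almost all $i$.
\end{proposition}

\begin{proof}
If almost all the pairs are log canonical, then so is the limit, because each $\varphi(m)$ equals $\varphi_i(m)$ for almost all $i$.

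Conversely, suppose the limit is log canonical. Let $c_0\geq 0$ be maximal such that $(R,\idm^{c_0}\prod\ida_j^{c_j})$ is log canonical, and put $\ell(m)=\sum_{j\geq 0}c_jm_j$. On a log resolution we find a divisor over the closed point with log discrepancy zero for this pair. It gives a vector $m'$ with $\varphi(m')=\ell(m')$. Choose an integer $a$ with $m'_j<am'_0$ for all $j$. The pair $(R,\idm^{c_0}\prod(\ida_j+\idm^a)^{c_j})$ is log canonical. By spreading out, the same holds over $F_i$ for almost all $i$. Fix such an $i$ for which, in addition, $\varphi_i(m')=\ell(m')$.

If $m_j\leq am_0$ for all $j$, then the contact locus does not change when we replace $\ida_{j,i}$ by $\ida_{j,i}+\idm^a$. Therefore $\varphi_i(m)\geq\ell(m)$ for these $m$. For arbitrary $m$, the vector $m+km'$ is of this kind when $k$ is large. Lemma \ref{subadditive} gives
$$
\ell(m)+k\ell(m')\leq\varphi_i(m+km')\leq\varphi_i(m)+k\ell(m').
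$$
So $\varphi_i(m)\geq\ell(m)$ for all $m$.
\end{proof}

\begin{corollary}
\label{uniform}
Fix $n$ and a rational number $0<\epsilon<1$. The following holds for all sufficiently large $p$, all $F$ of characteristic $p$, and all $e\geq 1$. If $\ida$ is a proper ideal with $e$ generators in $R=F[[x_1,\ldots,x_{n+e}]]$, and $(R,\ida^e)$ is log canonical, then $\tau(\ida^{e-\epsilon})=R$.
\end{corollary}

\begin{proof}
Suppose first that $\ida\subset\idm^2$. Blowing up $\idm$ shows that $2e\leq n+e$, so $e$ is bounded. A sequence of counterexamples with $p_i\to\infty$ and constant $e$ has a log canonical limit. Then $\mathcal{J}(\ida^{e-\epsilon})$ is the unit ideal, and Lemma \ref{approximation} gives a contradiction.

In general, choose coordinates with $\ida=(x_1,\ldots,x_r)+\ida'$, where $\ida'$ is generated by $e'=e-r$ series of order at least two in the other variables. The case $e'=0$ is clear. Otherwise $\varphi(1,m)=rm+\varphi'(1,m)$, so $\ida'^{e'}$ defines a log canonical pair in the other variables. By the first case, applied with $\epsilon/2$, there is for $q\gg 0$ an element $h\in\ida'^{\lceil(e'-\epsilon/2)q\rceil}$ whose trace in these variables is a unit. Then $(x_1\cdots x_r)^{q-1}h$ lies in $\ida^{\lceil(e-\epsilon)q\rceil}$, and its trace is a unit.
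\end{proof}

\section{Inseparability and log canonical centers}
\label{inseparability}

Let $X$ be an $n$-dimensional scheme of finite type over an algebraically closed field $F$ of characteristic $p>0$, and suppose that $X$ descends to a regular scheme. By \cite{Schroeer}, Section 1, we may write $X=Y\otimes_EF$ with $Y$ regular and $F=\bar{E}$, and $X$ is locally of complete intersection. At a closed point $x\in X$ we thus have
$$
\O_{X,x}^\wedge=R/\ida,\qquad R=F[[x_1,\ldots,x_{n+e}]],\qquad \ida=(f_1,\ldots,f_e)\subset\idm^2.
$$
We call $(R,\ida)$ a \emph{minimal presentation}. It is unique up to isomorphism, and $e$ is the embedding codimension. The next result says that the bad locus of $X$ gains a dimension in the limit.

\begin{proposition}
\label{extra dimension}
Let $X_i$ be normal $n$-dimensional varieties over $F_i$ that descend to regular schemes, with $p_i\to\infty$. Let $Z_i\subset X_i$ be the center of a divisor with $A(v)\leq 0$, and suppose that $X_i\smallsetminus Z_i$ is log canonical. Assume that $d=\dim(Z_i)$ and the embedding codimension $e$ of $X_i$ at general points of $Z_i$ do not depend on $i$.

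Then there are minimal presentations $(R_i,\ida_i)$ at closed points of $Z_i$ with the following property: the limit pair $(R,\ida^e)$ fails to be log canonical at some prime $\idp$ with $\dim(R/\idp)>d$.
\end{proposition}

\begin{proof}
Consider the affine space over $\mathbb{Z}$ of $e$-tuples of polynomials of degree $<m$ in $n+e$ variables without constant term. Let $\Sigma_m$ be the subset where $\varphi(1,m)\leq em+d$. It is closed, by semicontinuity of fiber dimension at the constant arc, which lies on every component of the contact locus. Fix equations with integral coefficients for each $\Sigma_m$.

We first work with a fixed $i$ and drop the index. Let $\eta\in Z$ be the generic point and $\xi\in Y$ its image. Shrinking $Y$ around $\xi$, we may assume that $Y$ is defined by $e$ equations $f_1,\ldots,f_e$ in a smooth $E$-scheme of dimension $n+e$ with \'etale coordinates. For $m\leq p$, insert the Taylor coefficients $\partial^\alpha f_j/\alpha!$ into the equations of $\Sigma_m$. This defines a closed subscheme $Y_m\subset Y$. Put $X_m=Y_m\otimes_EF$. Its closed points are the points of $X$ with $\varphi(1,m)\leq em+d$.

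We have $\dim(X_m)\leq d$. Otherwise, the arcs centered in $X_m\smallsetminus Z$ and having contact at least $m$ with $X$ would form a set of codimension $<em$. This would give a divisor of negative log discrepancy whose center meets $X\smallsetminus Z$. By (\ref{inversion}), the scheme $X\smallsetminus Z$ would not be log canonical.

Choose a general smooth closed point $x\in Z$. We may assume that for each $m\leq p$, the condition $x\in X_m$ implies $Z\subset X_m$. Let $(R,\ida)$ be the presentation at $x$ given by our coordinates and equations, and let $\idz\subset R$ be the ideal of $Z$. By (\ref{inversion}), the pair $(R,\ida^e\idz^\epsilon)$ is not log canonical for any $\epsilon>0$.

Suppose that $x\in X_m$. Then $Z$ is an irreducible component of $X_m$. Its multiplicity is a multiple of the length of $(\kappa(\xi)\otimes_EF)_\eta$, which is a power of $p$ (\cite{EGA}, Section 4.7). This length is not one: otherwise $X$ would be regular at $\eta$, and all divisors centered there would have $A(v)>0$. The colength of a parameter ideal is at least its multiplicity. We conclude that
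\begin{equation}
\label{long}
\operatorname{length}\big(\O_{X_m,x}/(h_1,\ldots,h_d)\big)\geq p
\end{equation}
for all $h_1,\ldots,h_d$ in the maximal ideal.

Now pass to the limit $R=K[[x_1,\ldots,x_{n+e}]]$, with ideals $\ida$ and $\idz$. The latter is generated by part of a regular system of parameters, and $\dim(R/\idz)=d$. Let $V_m\subset V(\ida)$ be defined by the same formulas as $Y_m$. For a prime $\idp\supset\ida$, let $L$ be an algebraic closure of its residue field, and consider the Taylor expansion
$$
R_\idp\longrightarrow L[[y]],\qquad g\longmapsto\sum(\partial^\alpha g)(\idp)\,y^\alpha/\alpha!.
$$
By (\ref{mld jets}), the prime $\idp$ lies in some $V_m$ if and only if $\mld(L[[y]],\ida^e)\leq d$. By the Jacobian criterion in characteristic zero, regular parameters of $R_\idp$ map to part of a regular system of parameters of $L[[y]]$. So $L[[y]]$ arises from $R_\idp^\wedge$ by extending a coefficient field and adjoining $\dim(R/\idp)$ variables. Each new variable raises $\varphi(1,m)$ by one. If the pair is log canonical at $\idp$, we therefore have
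\begin{equation}
\label{taylor}
\mld(L[[y]],\ida^e)=\mld(R_\idp,\ida^e)+\dim(R/\idp).
\end{equation}

We claim that some $V_m$ is nonempty. This is clear if $(R,\ida^e)$ is not log canonical, so suppose that it is. By Proposition \ref{lc limit}, no pair $(R,\ida^e\idz^\epsilon)$ with $\epsilon>0$ is log canonical. On a log resolution we thus find a divisor with $A(v)=ev(\ida)$ and $v(\idz)>0$. Its center has dimension at most $d$, and lies in some $V_m$ by (\ref{taylor}).

Fix such an $m$. Then $V_m$ contains the closed point, so (\ref{long}) holds for almost all $i$. Suppose that $\dim(V_m)\leq d$. Then there are $d$ linear forms which, together with the equations of $V_m$, generate an ideal containing some $\idm^k$. This can be checked modulo $\idm^{k+1}$, so it also holds for almost all $i$. That contradicts (\ref{long}), because $p_i\to\infty$. Hence $V_m$ contains a prime $\idp$ with $\dim(R/\idp)>d$. By (\ref{taylor}), the pair is not log canonical at $\idp$.
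\end{proof}

\begin{theorem}
\label{local theorem}
For each $n$ there is a number $p_0(n)$ such that, in characteristic $p>p_0(n)$, every $n$-dimensional log canonical variety that descends to a regular scheme is canonical.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples $X_i$ with $p_i\to\infty$, each having a divisor with $A(v)=0$. By (\ref{inversion}), the pairs $(R_i,\ida_i^e)$ attached to their minimal presentations are log canonical. In particular $e\leq n$. After passing to a subsequence, Proposition \ref{extra dimension} applies and gives a limit that is not log canonical. This contradicts Proposition \ref{lc limit}.
\end{proof}

\section{Iterating the Frobenius trace}
\label{trace}

In this section the characteristic $p>0$ is arbitrary. Let $(R,\ida)$ be a minimal presentation of a singularity of dimension $n\geq 1$. Suppose we are given $\idm$-primary ideals $\idn$, $\ids$ and $\idc$, with $\idc\subset\ids$. On the normalized blow-up of $\idn\ids\idc$ they define effective Cartier divisors $T$, $S$ and $C$. Each of these is supported on the whole exceptional locus. The difference $G=C-S$ is effective, and usually has smaller support.

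\begin{definition}
\label{collar}
The ideals $\idn,\ids,\idc$, together with a rational number $c>0$, form a \emph{collar} for $(R,\ida)$ if the following hold:
\begin{enumerate}
\item[(C1)] We have $\idn\idc\subset\tau(\ida^c\ids)$.
\item[(C2)] Each exceptional prime divisor that meets $G$ satisfies $cv(\ida)-A(v)>v(\idn)-1$. Each component of $G$ satisfies $cv(\ida)-A(v)>v(\idn)$.
\item[(C3)] The strict transform of $V(\ida)$ meets $G$.
\end{enumerate}
\end{definition}

Roughly speaking, (C1) says that the trace can produce any prescribed leading term along $G$, and (C2) says that the error terms do not disturb it.

\begin{theorem}
\label{no collar}
Let $Y$ be a regular projective variety over $E$ with $-K_Y$ nef, and put $F=\bar{E}$. Then no singular closed point $x$ of $X=Y\otimes_EF$ has a collar.
\end{theorem}

\begin{proof}
We begin by realizing the minimal presentation on a total space. The scheme $Y$ comes from a regular scheme over a finitely generated subfield of $E$. This is the generic fiber of a flat projective morphism between smooth $\mathbb{F}_p$-schemes. Extending scalars to $F$, we see that $X$ is the fiber over a closed point $b$ of a flat projective morphism $\mathcal{Y}\to B$ between smooth $F$-schemes.

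Choose regular parameters $t_1,\ldots,t_r$ at $b$ such that $t_1,\ldots,t_e$ vanish to order at least two at $x$, while $t_{e+1},\ldots,t_r$ have independent differentials at $x$. Put $\Lambda=\O_{B,b}/(t_{e+1},\ldots,t_r)$. The scheme $\mathcal{Y}\otimes\Lambda$ is Gorenstein, and it is regular at $x$. Its complete local ring at $x$, with the ideal $\ida=(t_1,\ldots,t_e)$, is a minimal presentation of the singularity.

Let $\XX$ be the normalization of the irreducible component of $\mathcal{Y}\otimes\Lambda$ through $x$, and let $\omega$ be the pullback of the dualizing sheaf to $\XX$. Then $\omega^{-1}$ is nef on the closed fiber, and hence on all fibers over $\Lambda$. Duality for finite morphisms gives an inclusion $\omega_\XX\subset\omega$, which is an equality near $x$. Thus $\omega^{1-q}\subset\O_\XX((1-q)K_\XX)$. For each invertible sheaf $\shL$, the Frobenius trace therefore gives a map
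$$
\Tr_q:H^0(\XX,\shL^q\otimes\omega^{1-q})\longrightarrow H^0(\XX,\shL).
$$
Near $x$, this is the map from Section \ref{limits}.

Suppose there is a collar. Its ideals are $\idm$-primary, so we may view them as ideal sheaves on $\XX$. Let $\tilde{\XX}\to\XX$ be the normalized blow-up of $\idn\ids\idc$. Fix an ample invertible sheaf $\shL$ on $\XX$ such that $\idc\shL$ is globally generated. We trivialize $\shL$ and $\omega$ near $x$, and omit pullbacks from the notation.

\medskip
\emph{Claim. For each $j\geq 0$ there are global sections of $\shL$ on $\XX$ that generate the subsheaf $\shL(-jT-C)$ on some open neighborhood $U\subset\tilde{\XX}$ of $G$.}
\medskip

This holds for $j=0$. Assume it for $j$, and let $\idd\subset\O_\XX$ be the base ideal of the given sections. Let $\XX'$ be the normalized blow-up of $\idn\ids\idc\idd$. The map $\XX'\to\tilde{\XX}$ is an isomorphism over $U$. The invertible sheaf $\shN=\idd\shL$ on $\XX'$ is globally generated, and equals $\shL(-jT-C)$ on $U$. We shrink $U$ around $G$ as needed. In particular, we assume that it is disjoint from the exceptional prime divisors that miss $G$.

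There is an ample sheaf on $\XX'$ of the form $\shA=\shL^a(-\Phi)$, where $\Phi$ is a positive multiple of the divisor of $\idn\ids\idc\idd$. We apply Fujita's vanishing theorem, in Keeler's form over noetherian rings (\cite{Keeler}, Theorem 1.5). After replacing $\shA$ by a power, it says that the tensor product of $\shA$ with any nef invertible sheaf has vanishing $H^1$. This property persists if we increase $a$. So we may assume that $\Phi\leq aC$ on $U$. For $q\geq a$ put
$$
\shM=\shA\otimes\shN^{q-a}\otimes\omega^{1-q}\subset\shL^q\otimes\omega^{1-q}.
$$
Then $H^1(\XX',\shM)=0$; this is where the nefness of $-K_Y$ enters. On $U$ we have
\begin{equation}
\label{sandwich}
\O(-q(jT+C))\subset\shM\subset\O(-(q-a)(jT+C)).
\end{equation}

Let $h\in\O_{\XX,x}$ be an element of $\idn^{j+1}\idc$, and let $q$ be large. By (C1) we can write
$$
h=\sum\Tr_q(b_\alpha h_\alpha),
$$
where $h_\alpha\in\idn^{jq}\ids^q$, and the $b_\alpha$ are monomials of degree $\lceil cq\rceil$ in $t_1,\ldots,t_e$. Note that the $b_\alpha$ are global functions on $\XX$. By (\ref{sandwich}), each $h_\alpha$ is a section of $\shM(qG)$ near $G$. Its restriction to the subscheme $qG$ lifts to a global section $\sigma_\alpha$ of $\shM(qG)$, because $H^1(\XX',\shM)=0$. Thus $\sigma_\alpha-h_\alpha$ is a section of $\shM$ on $U$.

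Since $G$ is contracted to $x$ and $\XX$ is normal, we may regard $\sigma_\alpha$ as a global section of $\shL^q\otimes\omega^{1-q}$ on $\XX$. Define
$$
\sigma=\sum\Tr_q(b_\alpha\sigma_\alpha)\in H^0(\XX,\shL).
$$
Let $v$ belong to an exceptional prime divisor that meets $G$. From (\ref{trace estimate}) and (\ref{sandwich}) we get
$$
v(\sigma-h)\geq cv(\ida)-A(v)+(1-a/q)\big(jv(\idn)+v(\idc)\big).
$$
The number $a$ does not depend on $q$, and the values of $v$ are integers. For large $q$, condition (C2) therefore gives
$$
v(\sigma-h)\geq(j+1)v(\idn)+v(\idc),
$$
with strict inequality for the components of $G$. So on $U$, the difference $\sigma-h$ is a section of $\shL(-(j+1)T-C)$ that vanishes at every point of $G$. As $h$ runs through generators of $\idn^{j+1}\idc$, the sections $\sigma$ generate this sheaf near $G$. This proves the claim.

By (C3) there is a proper integral curve $\Gamma\subset\tilde{\XX}$ over the closed point of $\Lambda$ that meets $G$ and is not contained in $T$. Pick a point of $\Gamma\cap G$. For each $j$, the claim gives a section of $\shL$ that generates $\shL(-jT-C)$ at this point. Its pullback to the normalization of $\Gamma$ is nonzero and has a zero of order at least $j$. Hence $(\shL\cdot\Gamma)\geq j$ for all $j$, a contradiction.
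\end{proof}

\section{Existence of collars}
\label{existence}

We now show that isolated noncanonical points have collars when $p$ is large. The ideals are constructed in characteristic zero, by the following lemma.

\begin{lemma}
\label{ideal b}
Let $R=K[[x_1,\ldots,x_N]]$, with $N\geq 2$ and $K$ algebraically closed of characteristic zero. Let $\ida\subset\idm$ be a nonzero ideal and $c_0>0$ a rational number. Then there are an ideal $\idb\subset\idm$ and integers $l,r\geq 1$ such that
\begin{equation}
\label{depth}
c_0v(\ida)-A(v)-v(\idm)\leq\frac{v(\idb)-lv(\idm)}{r}
\end{equation}
for all divisors over $R$. Moreover, equality holds for the exceptional prime divisors on the normalized blow-up of $\idm(\idb+\idm^l)(\idb+\idm^{l+1})$.
\end{lemma}

\begin{proof}
Let $W_1$ be the blow-up of $\idm$. We write $T$ for its exceptional divisor and for all pullbacks of it. Choose $k>c_0$ general linear combinations $g_1,\ldots,g_k$ of generators of $\ida$, and put
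$$
\Delta=T+\frac{c_0}{k}\sum\operatorname{div}(g_j)
$$
on $W_1$. Let $W'\to W_1$ be a projective log resolution of $\idm\ida$ that is an isomorphism away from the zero locus of this ideal. By Bertini it is also a log resolution of $\Delta$.

Take the crepant pullback of $\Delta$ to $W'$. Replace by $1$ all coefficients greater than $1$, and also the coefficients of all divisors that are exceptional over $W_1$. Call the result $\Theta'$. It has the same support as the pullback of the divisor $\Delta$. Subtracting a small multiple of this pullback thus gives a klt boundary, and does not change $K_{W'}+\Theta'$ relative to $W_1$.

For klt pairs that are projective and birational over an excellent scheme of characteristic zero with a dualizing complex, the minimal model program with scaling terminates and the basepoint-free theorem holds (Lyu and Murayama \cite{LM}). We obtain a dlt pair $(W_2,\Theta)$ with $K_{W_2}+\Theta$ semiample over $W_1$. Write the pullback of $K_{W_1}+\Delta$ as $K_{W_2}+\Theta+\Psi$. Then $-\Psi$ is semiample over $W_1$, and $\Psi\geq 0$ by the negativity lemma. Both $\Psi$ and $T$ are supported on $\lfloor\Theta\rfloor$.

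Choose integers $r,a\geq 1$ such that $r\Psi+aT$ is Cartier and $\O(-r\Psi-aT)$ is globally generated. Let $\idb$ be its ideal of global sections, and put $l=a+r(N+1)$. The right-hand side of (\ref{depth}) is then $v(\Psi)-(N+1)v(\idm)$. The log discrepancy of $v$ with respect to $(W_2,\Theta)$ is
$$
A(v)-Nv(\idm)-\frac{c_0}{k}\sum v(g_j)+v(\Psi)\geq 0.
$$
As $v(g_j)\geq v(\ida)$, this gives (\ref{depth}).

Suppose that this log discrepancy is zero. Discrepancies do not decrease in the minimal model program, so the center of $v$ on $W'$ is a stratum of $\lfloor\Theta'\rfloor$. Such a stratum does not lie in the moving part of any $\operatorname{div}(g_j)$. Hence $v(g_j)=v(\ida)$, and equality holds in (\ref{depth}).

It remains to see that the divisors in the last assertion have log discrepancy zero. They appear on the normalized blow-up $W_3\to W_2$ of $(\idb+\idm^l)(\idb+\idm^{l+1})$. Those that already appear on $W_2$ are components of $T$, hence of $\lfloor\Theta\rfloor$. For the others, write $\idb=(\beta)$ and $\idm=(u)$ locally on $W_2$. We are blowing up $(\beta,u^l)(\beta,u^{l+1})$, which is the pullback of an ideal on the affine plane. So the fibers of $W_3\to W_2$ have dimension at most one, and each exceptional divisor lies over a point of codimension two.

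At such a point, $\beta/u^l$ or $\beta/u^{l+1}$ has both a zero and a pole. The point thus lies on two components of $\lfloor\Theta\rfloor$. As $(W_2,\Theta)$ is dlt, it has simple normal crossings there, and $\beta$ and $u$ are monomials up to units. The exceptional divisors of such a monomial blow-up have log discrepancy zero.
\end{proof}

The limit of a sequence of complete intersections may have excess components. To verify (C3) in their presence, we use the following.

\begin{lemma}
\label{connected}
Let $R=F[[x_1,\ldots,x_{n+e}]]$ with $n\geq 1$, let $\ida=(f_1,\ldots,f_e)\subset\idm$, and put $\idq=\ida+\idm^k$. Let $W$ be the normalized blow-up of an $\idm$-primary ideal, and suppose that $\idq\O_W$ is invertible. Let $V\subset W$ be the closed set where $\ida$ does not generate $\idq\O_W$. Then each irreducible component of $V$ has dimension at least $n$, and no connected component of $V$ lies in the exceptional locus.
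\end{lemma}

\begin{proof}
The first statement holds because $V$ is locally defined by $e$ equations. For the second, let $P\subset R[t]$ be the normalized Rees algebra of $\idq$. The map $W\to\Proj(P)$ has connected fibers, so we may assume $W=\Proj(P)$.

The completion of $P$ at its homogeneous maximal ideal is a domain of dimension $n+e+1\geq e+2$. By Grothendieck's Connectedness Theorem (\cite{SGA2}, Expos\'e XIII, Theorem 2.1), the zero locus of $f_1t,\ldots,f_et$ in its punctured spectrum is connected. In $\Spec(P)$, this zero locus is the union of the cone over $V$ and the zero section $\Spec(R)$. Suppose a connected component of $V$ lies over the closed point of $R$. Then its cone meets the rest of the union only in the homogeneous maximal ideal, a contradiction.
\end{proof}

\begin{proposition}
\label{collar exists}
Fix $n\geq 2$. The following holds for all sufficiently large $p$. Let $X$ be a normal $n$-dimensional variety that descends to a regular scheme. Let $x\in X$ be a closed point that is the center of a divisor with $A(v)\leq 0$, and suppose that $X\smallsetminus\{x\}$ is log canonical. Then $x$ has a collar.
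\end{proposition}

\begin{proof}
Suppose we have a sequence of counterexamples with $p_i\to\infty$, with minimal presentations $(R_i,\ida_i)$ and embedding codimensions $e_i$. Fix a rational number $0<\epsilon<1$. Apply (\ref{inversion}) and Corollary \ref{uniform} at the closed points other than $x$, inside a smooth ambient variety. This shows that $\tau(\ida_i^{e_i-\epsilon})$ contains a power of $\idm$ for almost all $i$.

This allows us to weaken (C1). Suppose that $\tau(\ida^c)$ contains a power of $\idm$, that $\idn=\idm$, $\ids$, $\idc$ satisfy (C2) and (C3), and that
\begin{equation}
\label{weak}
\idm\idc\subset\tau(\ida^c\ids)+\idm^2\ids.
\end{equation}
Since $\idc\subset\ids$, induction on $M$ gives
$$
\idm\idc^M\subset\tau(\ida^c\ids)\,\ids^{M-1}+\idm^{M+1}\ids^M.
$$
For large $M$ both summands lie in $\tau(\ida^c\ids^M)$. Passing to $M$-th powers changes neither the blow-up nor the support of $G$. So $\idm,\ids^M,\idc^M$ form a collar.

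If $(e_i-\frac12)\ord(\ida_i)>n+e_i+1$, this applies with $c=e_i-\frac12$, $\ids=\idm$ and $\idc=\idm^2$. So the opposite inequality holds for almost all $i$. Since $\ord(\ida_i)\geq 2$, it bounds both $e_i$ and $\ord(\ida_i)$. We may therefore assume that $e_i=e$ is constant, and the limit $\ida$ is nonzero.

We use the presentations from Proposition \ref{extra dimension}, with $d=0$. Then $(R,\ida^e)$ has a divisor of negative log discrepancy whose center $\Gamma\subset V(\ida)$ has positive dimension. Choose a rational number $c_0$ with $e-1<c_0<e$ such that the log discrepancy is still negative for $\ida^{c_0}$. Take $\idb$ and $l$ from Lemma \ref{ideal b}, and put
$$
\idn=\idm,\qquad\ids=\idb+\idm^l,\qquad\idc=\idb+\idm^{l+1}.
$$
Let $W$ be the normalized blow-up of $\idm\ids\idc$, with its divisors $T$ and $G$. We check (C2), (\ref{weak}) and (C3) for $\ids_i$, $\idc_i$ and almost all $i$, with a fixed $c$ slightly smaller than $c_0$. This will be the desired contradiction.

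\emph{Condition} (C2). At each point of $W$, the invertible ideal $\ids\O_W$ is generated by $\idb$ or by $\idm^l$. Where $\idb$ generates it, we have $\idc\O_W=\ids\O_W$. So $\idm^l$ generates it along $G$. Hence the exceptional divisors meeting $G$ satisfy $v(\idb)\geq lv(\idm)$, and the inequality is strict for the components of $G$. By the equality in (\ref{depth}), we get $c_0v(\ida)-A(v)\geq v(\idm)$, again strictly for the components of $G$. Thus (C2) holds over $K$ for some rational $c$ with $e-1<c<c_0$. For these finitely many $v$, the number $v(\ida)$ does not change if we add a high power of $\idm$ to $\ida$. So (C2) spreads out.

\emph{Condition} (\ref{weak}). For each divisor over $R$, the number $v(\idb)-v(\ids)$ is the positive part of $v(\idb)-lv(\idm)$. So (\ref{depth}) implies
$$
v(\idm\idb)+A(v)-v(\ids)\geq c_0v(\ida).
$$
The left-hand side is positive, hence strictly greater than $cv(\ida)$. This means $\idm\idb\subset\mathcal{J}(\ida^c\ids)$, and therefore $\idm\idc\subset\mathcal{J}(\ida^c\ids)+\idm^{l+2}$. As $\idm^{l+2}\subset\idm^2\ids$, Lemma \ref{approximation} gives (\ref{weak}) for almost all $i$.

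\emph{Condition} (C3). Apply (\ref{depth}) to divisors with $v(\idm)=0$. It shows that $V(\idb)$ contains $\Gamma$. It also shows that $V(\idb)$ contains each component of $V(\ida)$ of dimension $>n$, since the codimension of such a component is at most $e-1<c_0$. At points of $T$ outside $G$, Nakayama's Lemma gives $\idb\O_W=\ids\O_W$. So the strict transform of $V(\idb)$ meets $T$ only inside $G$. Let $\Sigma$ be the intersection of $T$ with the strict transform of $V(\ida)$. We have shown that $\Sigma$ meets $G$, and that $\dim(\Sigma\smallsetminus G)\leq n-1$.

Choose $k$ such that $\idm^k\O_W\subset\ida\O_W$ along $T\smallsetminus\Sigma$, and put $\idq=\ida+\idm^k$. Let $W'\to W$ be the normalized blow-up of $\idq$, and let $T',G'$ be the preimages of $T,G$. Let $V\subset W'$ be the locus where $\ida$ does not generate $\idq\O_{W'}$. It contains the strict transform of $V(\ida)$, and by the choice of $k$ the image of $V\cap T'$ is exactly $\Sigma$. The map $V\to W$ has finite fibers. Indeed, if $\idm\O_W=(u)$ locally, then the blow-up of $(f_1,\ldots,f_e,u^k)$ lies in $W\times\mathbb{P}^e$, and $V$ maps to $W\times\{(0:\ldots:0:1)\}$.

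So $V\cap T'$ meets $G'$, and has dimension at most $n-1$ outside $G'$. By Nakayama's Lemma, $V\cap T'$ is the locus where $\ida+\idm^{k+1}$ does not generate $\idq\O_{W'}$. It is thus described by $\idm$-primary ideals, and both properties spread out.

For almost all $i$, the set $V_i$ is the union of the strict transform of $V(\ida_i)$ and of some components inside $T_i'$. By Lemma \ref{connected}, the latter have dimension at least $n$, so they lie in $G_i'$. Suppose the strict transform misses $G_i'$. Then $V_i\cap G_i'$ is nonempty, open and closed in $V_i$, and exceptional. This contradicts Lemma \ref{connected}.
\end{proof}

\begin{theorem}
\label{global theorem}
For each $n\geq 2$ there is a number $p_1(n)$ with the following property. Let $Y$ be a regular projective variety of dimension $n$ over a field $E$ of characteristic $p>p_1(n)$, with $-K_Y$ nef. Let $U\subset Y\otimes_E\bar{E}$ be an open subset that is log canonical outside finitely many closed points. Then $U$ is canonical. In particular, all isolated singularities of $Y\otimes_E\bar{E}$ are canonical.
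\end{theorem}

\begin{proof}
The scheme $U$ is normal by Serre's Criterion. By Theorem \ref{local theorem}, it is canonical outside the finitely many points. If it is not canonical, then one of these points is the center of a divisor with $A(v)\leq 0$. This point has a collar by Proposition \ref{collar exists}, which contradicts Theorem \ref{no collar}.
\end{proof}

\begin{corollary}
Let $f:S\to B$ be a projective surjection between smooth varieties in characteristic $p>p_1(n)$, of relative dimension $n\geq 2$, with $\O_B=f_*(\O_S)$. Suppose that $\omega_S$ is trivial on the generic fiber, and that the geometric generic fiber $X$ has isolated singularities. Then $X$ is canonical, and every smooth proper variety birational to $X$ has all plurigenera equal to one.
\end{corollary}

\begin{proof}
Apply Theorem \ref{global theorem} to the generic fiber. Plurigenera are birational invariants of proper varieties with canonical singularities.
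\end{proof}

For curves, the last assertion is Tate's theorem that a curve of genus one keeps its genus under base change when $p\geq 5$.

\section{Weighted homogeneous singularities}
\label{homogeneous}

For weighted homogeneous equations one can write down collars directly, in every characteristic. Let $g\in(x_1,\ldots,x_n)^2$ be a polynomial whose only critical point is the origin. Suppose it is homogeneous of degree $d$ for positive integral weights $w_1,\ldots,w_n$. Let $m\geq p$ be a power of $p$.

\begin{theorem}
\label{explicit}
Let $Y$ be a regular projective variety over $E$ with $-K_Y$ nef. If $Y\otimes_E\bar{E}$ has a singularity formally isomorphic to $z^m+g(x_1,\ldots,x_n)=0$, then
$$
\frac{w_1+\ldots+w_n}{d}+\frac{2}{m}\geq 1.
$$
\end{theorem}

\begin{proof}
Put $f=z^m+g$ and $w=\sum w_i$. Suppose the inequality fails. Then $d>w$, and the numbers $\lambda=2/(d-w)$ and $\lambda'=m/d$ satisfy $\lambda<\lambda'$. By Theorem \ref{no collar}, it suffices to construct a collar.

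Let $v_\lambda$ be the monomial valuation with $v_\lambda(z)=1$ and $v_\lambda(x_i)=\lambda w_i$, and define $v_{\lambda'}$ in the same way. Extending $A$ homogeneously, we have
\begin{equation}
\label{two rays}
v_\lambda(f)-A(v_\lambda)=1\quad\text{and}\quad v_{\lambda'}(f)-A(v_{\lambda'})>1.
\end{equation}
Let $D$ be a large and divisible integer. Put $l=\lambda D$ and $l'=\lambda'D$, and define
$$
\idb=(x_1^{D/w_1},\ldots,x_n^{D/w_n}),\quad\idn=(z)+\idb,\quad\ids=(z^l)+\idb,\quad\idc=(z^{l'})+\idb.
$$
The normalized blow-up of $\idn\ids\idc$ is toric. It has three exceptional divisors, corresponding to the rays through $v_{1/D}$, $v_\lambda$ and $v_{\lambda'}$. The third is the support of $G$, and it does not meet the first. Since $v_\lambda(\idn)=v_{\lambda'}(\idn)=1$, the relations (\ref{two rays}) give (C2) for some rational $c<1$ that does not depend on $D$. The polynomial $f$ is homogeneous for $v_{\lambda'}$ and is not a monomial. So its strict transform meets $G$, which is (C3).

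We turn to (C1). The hypersurfaces $f=0$ and $g=0$ are smooth outside the origin. So $\tau(f^c)$ contains a power of $\idm$, and $\tau(g^c)$ contains all monomials in the $x_i$ of weight at least some $k_0$. For large $D$ we have $\idb\subset\tau(f^c)$, and hence $\idb\idc\subset\tau(f^c\ids)$. It now suffices to show that
$$
z^{b+1}\mu\in\tau(f^c\ids)
$$
whenever $b\geq 0$ and $\mu$ is a monomial in the $x_i$ of weight $k$ with $b+\lambda'k\geq l'$. We use induction on $k$.

If $k<k_0$, then $b-l\geq(\lambda'-\lambda)D-\lambda'k_0$. For large $D$, this gives $z^{b+1}\in z^l\tau(f^c)\subset\tau(f^c\ids)$.

If $k\geq k_0$, then for $q\gg 0$ we can write $\mu=\Tr_q(g^{\lceil cq\rceil}h)$. Here the trace is taken in the variables $x_i$, and $h$ is homogeneous of weight $q(k+w)-w-d\lceil cq\rceil$. Put $h'=z^{(b+2)q-1}h$. As $q\to\infty$, the number $v_\lambda(h')/q$ tends to
$$
b+2+\lambda(k+w-cd)=b+\lambda k+(1-c)\lambda d>l.
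$$
So $h'\in\ids^q$ for $q\gg 0$, and $\Tr_q(f^{\lceil cq\rceil}h')$ lies in $\tau(f^c\ids)$. Expand the power of $f=z^m+g$. The term $g^{\lceil cq\rceil}$ contributes $z^{b+1}\mu$. The other terms contribute monomials that are divisible by $z$, have the same value under $v_{\lambda'}$, and have smaller weight in the $x_i$. These lie in $\tau(f^c\ids)$ by induction.
\end{proof}

Recall that Sylvester's sequence is given by $s_1=2$ and $s_{n+1}=d_n+1$, where $d_n=s_1\cdots s_n$. It satisfies $1/s_1+\ldots+1/s_n=1-1/d_n$.

\begin{theorem}
\label{sylvester}
Suppose $p>d_n$. The singularity $z^p+x_1^{s_1}+\ldots+x_n^{s_n}=0$ is not log canonical. It appears on $Y\otimes_E\bar{E}$ for some regular projective variety $Y$ with $-K_Y$ nef if and only if $p<2d_n$. In this case one can take $K_Y$ trivial.
\end{theorem}

\begin{proof}
Put $d=d_n$. The monomial valuation with $v(z)=d$ and $v(x_i)=pd/s_i$ has log discrepancy $pd+d-p$ on affine space, while the equation has order $pd$. So the singularity is not log canonical. If it appears, then Theorem \ref{explicit} gives $p\leq 2d$, and equality is impossible because $p$ is prime.

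Now suppose $d<p<2d$, and let $E=\bar{\mathbb{F}}_p(t)$. Consider the weighted projective space
$$
P=\mathbb{P}(1,1,2d/s_1,\ldots,2d/s_n),
$$
with coordinates $u_0,u_1,x_1,\ldots,x_n$. It was used by Esser, Totaro and Wang \cite{ETW} to construct extremal Calabi--Yau varieties in characteristic zero. The weights divide $2d$ and add up to $2d$. Choose a product $h(u_0,u_1)$ of $2d-p$ pairwise nonproportional linear forms over $\bar{\mathbb{F}}_p$. The equation
$$
x_1^{s_1}+\ldots+x_n^{s_n}+(u_1^p-tu_0^p)\,h(u_0,u_1)=0
$$
defines an anticanonical Cartier divisor $Y_0\subset P$. Singh \cite{Singh} showed that the simplex of $P$ has a regular, unimodular, star-shaped triangulation. This gives a projective crepant toric resolution $\tilde{P}\to P$ over any field. Let $Y\subset\tilde{P}$ be the preimage of $Y_0$. Its dualizing sheaf is trivial, by adjunction.

The $s_i$ are prime to $p$, so $Y_0$ is transversal to all torus orbits in the locus $u_0=u_1=0$. Each orbit of $\tilde{P}$ maps smoothly onto an orbit of $P$. Hence $Y$ is smooth over this locus.

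The complement of the locus is covered by two affine spaces, over which $\tilde{P}\to P$ is an isomorphism. There the only nonsmooth point of $Y$ is given by $u_0=1$, $u_1^p=t$ and $x_1=\ldots=x_n=0$. The function $u_1^p-t$ is a regular parameter of the ambient space at this point, so $Y$ is regular. Over $\bar{E}$, put $z=u_1-t^{1/p}$ and divide each $x_i$ by an $s_i$-th root of the unit $h$. This gives the desired equation.
\end{proof}

The first cases are listed in Table 1. The first column is the quasielliptic fibration in characteristic three. By Bertrand's postulate there is a prime between $d_n$ and $2d_n$ for every $n$. So the bound in Theorem \ref{global theorem} satisfies $p_1(n)>d_n\geq 2^{2^{n-1}}$.

$$
\begin{array}{l|c|c|c|c}
n & 1 & 2 & 3 & 4\\
\hline
d_n & 2 & 6 & 42 & 1806\\
\hline
\text{primes } d_n<p<2d_n & 3 & 7,\ 11 & 43,\ldots,83 & 1811,\ldots,3607
\end{array}
$$

\medskip
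\centerline{Table 1: The characteristics occurring in Theorem \ref{sylvester}.}

\end{document}
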